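\documentclass{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Commutators and the $v_h$-periodic Goodwillie tower}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Brantner and Heuts that the Hilton--Milnor splitting lifts to Goodwillie towers, and that the $v_h$-periodic tower is infinite and divergent on wedges of spheres and on Moore spaces. The splitting needs only calculus in one variable. Both divergence theorems follow from one calculation with iterated commutators, which treats Moore spaces at every prime and every positive height.
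\end{abstract}

\maketitle

\section{Introduction and main results}

The work of Behrens and Rezk \cite{BR} describes the $v_h$-periodic homotopy of a space through topological Andr\'e--Quillen cohomology, provided that its Goodwillie tower converges periodically. Spheres have this property by Arone and Mahowald \cite{AM}. Brantner and Heuts \cite{BH} decomposed the Goodwillie tower of a wedge and showed that wedges of spheres and Moore spaces do not have it.

In this paper, we reprove these three results of \cite{BH} by more elementary means. The main observation is that an $n$-fold commutator is invisible to the first $n-1$ stages of the tower, while a James--Hopf invariant detects it at stage $n$. No knowledge of the layers of the tower is required.

For a pointed space $Y$, we write
\[ Y\to\cdots\to P_2Y\to P_1Y\to P_0Y=* \]
for the Goodwillie tower of the identity evaluated on $Y$. Thus $P_1Y\simeq QY=\Omega^\infty\Sigma^\infty Y$. Let $\mathbf{L}_k$ be an ordered Hall basis of the free Lie algebra on $k$ letters. A word $w\in\mathbf{L}_k$ of length $|w|$ determines a smash product $w(X_1,\ldots,X_k)$, with one factor $X_i$ for each occurrence of the $i^{th}$ letter. The Hilton--Milnor theorem \cite{Hilton, Milnor} provides an equivalence
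\begin{equation}\label{eq:HM}
\sideset{}{'}\prod_{w\in\mathbf{L}_k}\Omega\Sigma w(X_1,\ldots,X_k)\xrightarrow{\ \sim\ }\Omega(\Sigma X_1\vee\cdots\vee\Sigma X_k),
\end{equation}
natural in the pointed connected spaces $X_i$. The prime indicates the filtered colimit of the finite subproducts. Section \ref{sec:wedges} contains our proof of the first result:

\begin{theorem}[Brantner--Heuts]\label{thm:HM}
For pointed connected spaces $X_1,\ldots,X_k$, the map \eqref{eq:HM} extends to an equivalence of towers, indexed by $n$,
\[
\sideset{}{'}\prod_{w\in\mathbf{L}_k}\Omega P_{\lfloor n/|w|\rfloor}\bigl(\Sigma w(X_1,\ldots,X_k)\bigr)\xrightarrow{\ \sim\ }\Omega P_n(\Sigma X_1\vee\cdots\vee\Sigma X_k).
\]
\end{theorem}

The original argument recovers $P_n$ as a homotopy limit of multivariable approximations. We instead smash all the $X_i$ with one auxiliary space and apply calculus to that single variable.

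To state the other results, fix a prime $p$ and a height $h\geq1$, and let $K(h)_*$ denote reduced Morava $K$-theory. Let $V$ be any finite pointed space of type $h$ with a $v_h$ self-map $v\colon\Sigma^dV\to V$, where $d>0$. In particular, $K(h)_*V\neq0$ and $K(h)_*v$ is an isomorphism. The telescopic functor $\Phi_v$ (see \cite{Kuhn}) sends a pointed space $Y$ to the spectrum which has $\Map_*(V,Y)$ in every level divisible by $d$ and structure maps $v^*$. Its homotopy groups
\begin{equation}\label{eq:periodic}
\pi_j\Phi_vY=\colim_i\,[\Sigma^{j+id}V,Y]
\end{equation}
are $d$-periodic in $j$, naturally in $Y$. As usual, spaces are localised at $p$ when forming these groups. We suppress this, since it affects neither Morava $K$-theory nor countability.

\begin{definition}
The \emph{$v_h$-periodic Goodwillie tower} of $Y$ is $\{\Phi_vP_nY\}_n$. It is \emph{infinite} if infinitely many of its structure maps are not equivalences. It \emph{diverges} if $\Phi_vY\to\holim_n\Phi_vP_nY$ is not an equivalence.
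\end{definition}

In Sections \ref{sec:commutators} and \ref{sec:divergence}, we establish the following criterion:

\begin{theorem}\label{thm:main}
Let $X$ be a finite pointed connected complex. Suppose there is a map $\alpha\colon S^a\to X$, with $a\geq1$, such that $K(h)_*\alpha$ is neither zero nor surjective. Then the $v_h$-periodic Goodwillie tower of $\Sigma X$ is infinite and diverges.
\end{theorem}

The two divergence theorems are special cases. Write $S^\ell/p^r$ for the cofibre of the degree $p^r$ map on $S^\ell$.

\begin{corollary}[Brantner--Heuts]\label{cor:wedges}
A wedge of two or more spheres, all of dimension at least $2$, has an infinite and divergent $v_h$-periodic Goodwillie tower.
\end{corollary}

\begin{corollary}\label{cor:Moore}
For every prime $p$, all $h,r\geq1$ and all $\ell\geq2$, the Moore space $S^\ell/p^r$ has an infinite and divergent $v_h$-periodic Goodwillie tower.
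\end{corollary}

Corollary \ref{cor:Moore} is proved in \cite{BH} for $p$ odd, $h=r=1$ and $\ell\geq5$. That proof filters the layers on a cofibre and computes Euler characteristics, using \cite{AM}. It then splits the tower by means of Bousfield's functor $\Theta$ and Kuhn's Tate vanishing theorem, and compares the outcome with Thompson's calculation of $v_1$-periodic homotopy groups. We neither use nor reprove these intermediate results. Our inputs are the first properties of $P_n$, the James splitting, Spanier--Whitehead duality and the K\"unneth theorem for $K(h)$. Theorem \ref{thm:main} does not depend on Theorem \ref{thm:HM}.

\begin{remark}
Two other routes to divergence on Moore spaces are noted in \cite{BH}. One uses the $K$-theory equivalences of Langsetmo and Stanley \cite{LS} and is specific to height $1$. The other uses Heuts' computation \cite{Heuts} of the periodic homotopy of doubly suspended type $h$ complexes with a self-map, which belongs to his theory of Lie algebra models. Boyde and Taggart \cite{BT} have extended the method of \cite{BH} from wedges to certain polyhedral products.

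Several of our ingredients have precedents. The final step, which combines the pigeonhole principle with a comparison of cardinalities, is taken from \cite{BH}. The vanishing of long commutators in polynomial functors goes back to Biedermann--Dwyer \cite{BD} and Chorny--Scherer \cite{CS}; see also Malin \cite{Malin} on Samelson products in the Goodwillie spectral sequence. Selick \cite{Selick} and Boyde \cite{Boyde} detected Whitehead products in $K$-theory in order to study torsion in the homotopy groups of suspensions.
\end{remark}

\section{Goodwillie Towers on Wedge Sums}\label{sec:wedges}

We use three standard facts about homotopy functors from pointed spaces to pointed spaces.
\begin{itemize}
\item[(A)] The functor $P_nF$ is $n$-excisive, and $F\to P_nF$ is an equivalence if $F$ is $n$-excisive. The operation $P_n$ commutes with finite homotopy limits and filtered homotopy colimits \cite[Section 1]{G3}.
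\item[(B)] A transformation $F\to G$ is an \emph{agreement to order $n$} if, for some constant $c$ and all large $r$, it is $((n+1)r-c)$-connected on $r$-connected spaces. Such a transformation induces an equivalence $P_nF\to P_nG$. The map $\id\to P_n\id$ is an agreement to order $n$. See \cite[Propositions 1.5 and 1.6]{G3} and \cite[Example 4.3]{G2}.
\item[(C)] If a functor of $m$ variables is $l$-excisive in each of them, then its restriction to the diagonal is $lm$-excisive \cite[Proposition 3.4]{G2}.
\end{itemize}

The following lemma is a one-variable version of an observation of Arone and Kankaanrinta \cite[proof of Lemma 1.4]{AK}, who also argue by connectivity.

\begin{lemma}\label{lem:powers}
Let $A$ be a pointed space, let $m\geq1$, and put $F(Z)=A\wedge Z^{\wedge m}$. There is an equivalence of towers under $F(Z)$, natural in $A$ and $Z$,
\[ (P_nF)(Z)\simeq P_{\lfloor n/m\rfloor}(A\wedge Z^{\wedge m}). \]
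\end{lemma}

\begin{proof}
Put $l=\lfloor n/m\rfloor$ and $G_n(Z)=P_l(A\wedge Z^{\wedge m})$. Smashing with a fixed space preserves homotopy pushouts, so $P_l(A\wedge Z_1\wedge\cdots\wedge Z_m)$ is $l$-excisive in each $Z_i$. Since $lm\leq n$, the functor $G_n$ is $n$-excisive by (C).

If $Z$ is $r$-connected, then $F(Z)$ is $mr$-connected. By (B), the map $F(Z)\to G_n(Z)$ is therefore $((l+1)mr-c)$-connected for large $r$. Since $(l+1)m\geq n+1$, it is an agreement to order $n$. Hence both arrows in
\[ P_nF\longrightarrow P_nG_n\longleftarrow G_n \]
are equivalences. As $n$ varies, they are maps of towers under $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:HM}]
The spaces $X_i\wedge Z$ are connected for every pointed space $Z$. Substituting them into \eqref{eq:HM} and collecting the copies of $Z$ gives an equivalence of functors of $Z$:
\[
\sideset{}{'}\prod_{w\in\mathbf{L}_k}\Omega\bigl(\Sigma w(X_1,\ldots,X_k)\wedge Z^{\wedge|w|}\bigr)\xrightarrow{\ \sim\ }\Omega\bigl((\Sigma X_1\vee\cdots\vee\Sigma X_k)\wedge Z\bigr).
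\]
It induces an equivalence of Goodwillie towers. By (A), we may move $P_n$ past $\Omega$ and $\prod'$. Now apply Lemma \ref{lem:powers}, with $m=|w|$ on the left and $m=1$ on the right, and set $Z=S^0$.
\end{proof}

\section{Commutators in the Goodwillie Tower}\label{sec:commutators}

Let $X$ be a pointed connected space and $n\geq1$. We recall two classical maps, both natural in $X$:
\begin{equation}\label{eq:maps}
X^{\wedge n}\xrightarrow{\ c_n\ }\Omega\Sigma X\xrightarrow{\ H_n\ }Q(X^{\wedge n}).
\end{equation}
For the first, model $\Omega\Sigma X$ by Milnor's free simplicial group on $X$, in which the basepoint is the unit \cite{Milnor}. The iterated Samelson product $c_n$ is then given by
\[ c_n(x_1\wedge\cdots\wedge x_n)=[\cdots[[x_1,x_2],x_3],\ldots,x_n],\qquad [x,y]=xyx^{-1}y^{-1}. \]

For the second, consider the ring spectrum $R=\Sigma^\infty_+\Omega\Sigma X$. The natural splitting $\Sigma^\infty_+X\simeq\mathbb{S}\oplus\Sigma^\infty X$ and the inclusion $X\to\Omega\Sigma X$ give a map $\Sigma^\infty X\to R$. Its powers assemble to the James splitting
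\begin{equation}\label{eq:James}
\bigoplus_{m\geq0}\Sigma^\infty X^{\wedge m}\xrightarrow{\ \sim\ }R.
\end{equation}
This map is an equivalence because, with any field coefficients, $H_*(\Omega\Sigma X)$ is the tensor algebra on $\widetilde H_*(X)$ \cite{BS}. By construction, it carries concatenation of smash powers to the product of $R$. The connectivity of the summands tends to infinity, so their sum is also their product. Projection to the $n^{th}$ summand kills the unit, and thus defines a map $\Sigma^\infty\Omega\Sigma X\to\Sigma^\infty X^{\wedge n}$. Its adjoint is the stable James--Hopf invariant $H_n$.

\begin{lemma}\label{lem:filtration}
The composite of $c_n$ with $\Omega\Sigma X\to\Omega P_{n-1}(\Sigma X)$ is null, and $H_n$ factors up to homotopy through $\Omega\Sigma X\to\Omega P_n(\Sigma X)$.
\end{lemma}

\begin{proof}
Replacing $X$ by $X\wedge Z$ in \eqref{eq:maps} gives transformations of functors of $Z$:
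\[ X^{\wedge n}\wedge Z^{\wedge n}\longrightarrow\Omega(\Sigma X\wedge Z)\longrightarrow Q(X^{\wedge n}\wedge Z^{\wedge n}). \]
By Lemma \ref{lem:powers}, the first functor has contractible $P_{n-1}$, the second has tower $\{\Omega P_j(\Sigma X\wedge Z)\}_j$, and the third is $n$-excisive. The two claims follow from the naturality in $F$ of $F\to P_{n-1}F$ and $F\to P_nF$, respectively, on setting $Z=S^0$.
\end{proof}

Next we compute the stable self-map $\beta_n$ of $X^{\wedge n}$ adjoint to $H_nc_n$. The argument is Magnus' classical expansion of a commutator \cite{Magnus}; compare Wu's formulas for James--Hopf maps \cite{Wu}. For $\sigma\in\Sigma_n$, we also write $\sigma$ for the map $x_1\wedge\cdots\wedge x_n\mapsto x_{\sigma(1)}\wedge\cdots\wedge x_{\sigma(n)}$.

\begin{lemma}\label{lem:Magnus}
There are integers $\varepsilon_\sigma$ such that $\beta_n=\id+\sum_{\sigma(1)\neq1}\varepsilon_\sigma\,\sigma$.
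\end{lemma}

\begin{proof}
Let $B=X^{\times n}$. The diagonal of $B$ makes $\Lambda=[\Sigma^\infty_+B,R]$ into a ring, and stabilisation is a group homomorphism
\[ \mu\colon[B,\Omega\Sigma X]\longrightarrow\Lambda^\times. \]
By \eqref{eq:James}, we have $\Lambda=\prod_{m\geq0}\Lambda_m$, where $\Lambda_m=[\Sigma^\infty_+B,\Sigma^\infty X^{\wedge m}]$ and $\Lambda_i\Lambda_j\subset\Lambda_{i+j}$. We call $m$ the weight.

Let $g_i\colon B\to X\to\Omega\Sigma X$ be the $i^{th}$ projection followed by the inclusion. Then $\mu(g_i)=1+t_i$, where $t_i\in\Lambda_1$ is the stabilised $i^{th}$ projection. Suppose that $\xi=1+s+(\text{weight}>m)$, with $s\in\Lambda_m$ and $m\geq1$, and that $\eta=1+t_i$. Then
\[ \xi\eta\xi^{-1}\eta^{-1}=1+(\xi\eta-\eta\xi)\xi^{-1}\eta^{-1}=1+(st_i-t_is)+(\text{weight}>m+1). \]
By induction, the weight $n$ component of $\mu([\cdots[g_1,g_2],\ldots,g_n])$ is the iterated ring commutator of $t_1,\ldots,t_n$. Each step of the induction places the new letter at the right end or the left end of a monomial. The only monomial beginning with $t_1$ is therefore $t_1\cdots t_n$, and it has coefficient $1$. So this component has the form
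\[ t_1\cdots t_n+\sum_{\sigma(1)\neq1}\varepsilon_\sigma\,t_{\sigma(1)}\cdots t_{\sigma(n)}. \]

Let $\rho\colon\Sigma^\infty_+B\to\Sigma^\infty X^{\wedge n}$ be the quotient map. The component just computed is $\beta_n\rho$, by the definitions of $c_n$ and $H_n$. Moreover, $t_{\sigma(1)}\cdots t_{\sigma(n)}=\sigma\rho$. Finally, $\rho$ has a section, being a smash power of $\Sigma^\infty_+X\to\Sigma^\infty X$, so we may cancel it.
\end{proof}

\section{Divergence on Wedges and Moore Spaces}\label{sec:divergence}

We first reduce both assertions of Theorem \ref{thm:main} to the construction of suitable classes.

\begin{lemma}\label{lem:count}
Let $Y$ be a finite simply connected complex. Suppose that, for infinitely many $n$, some $z_n\in\pi_*\Phi_vY$ has zero image in $\pi_*\Phi_vP_{n-1}Y$ and nonzero image in $\pi_*\Phi_vP_nY$. Then the tower $\{\Phi_vP_nY\}_n$ is infinite and diverges.
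\end{lemma}

\begin{proof}
For each such $n$, the map $\pi_*\Phi_vP_nY\to\pi_*\Phi_vP_{n-1}Y$ is not injective. Hence the tower is infinite.

By periodicity and the pigeonhole principle, we may assume that the $z_n$ lie in a single degree $j$ as $n$ runs through an infinite set $I$. For every subset $S\subset I$, the sum $\sum_{n\in S}z_n$ defines an element of $\lim_m\pi_j\Phi_vP_mY$, since only finitely many terms are nonzero at any stage. If $n$ is the least integer lying in exactly one of two subsets, then the two sums differ at stage $n$ by the image of $\pm z_n$, which is nonzero. The limit is thus uncountable. So is $\pi_j\holim_m\Phi_vP_mY$, which surjects onto it by the Milnor exact sequence.

On the other hand, there are only countably many homotopy classes of maps between two finite complexes, by simplicial approximation. So \eqref{eq:periodic} shows that $\pi_j\Phi_vY$ is countable.
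\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $q\colon X\to C$ be the cofibre of $\alpha$. Choose a finite pointed space $V'$ and a Spanier--Whitehead duality map $e\colon V\wedge V'\to S^N$. All three maps $\alpha$, $q$ and $e$ are nonzero on $K(h)_*$. For $\alpha$ and $q$, this is our hypothesis. For $e$, it follows from the K\"unneth theorem, because the identity of $V$ factors stably through a shift of $\id_V\wedge e$ and $K(h)_*V\neq0$.

Put $W=V\wedge V'\wedge X$. This is a finite space of type $h$ with the $v_h$ self-map $u=v\wedge\id\wedge\id$. As $V'\wedge X$ is finite, there is a natural equivalence
\[ \Phi_uY\simeq F\bigl(\Sigma^\infty(V'\wedge X),\Phi_vY\bigr), \]
where $F$ denotes the function spectrum. Forming function spectra out of a fixed source preserves equivalences and homotopy limits. It therefore suffices to prove the theorem for $\Phi_u$, and we do so by applying Lemma \ref{lem:count} to $(W,u)$.

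Take any $n$ with $j=a(n-1)-N>0$, and consider the composite
\[
f_n\colon\ \Sigma^jW\longrightarrow X\wedge(S^a)^{\wedge(n-1)}\xrightarrow{\ \id\wedge\alpha^{\wedge(n-1)}\ }X^{\wedge n},
\]
where the first map is $\Sigma^j(e\wedge\id_X)$ followed by a reordering of the factors. Let
\[ z_n\in\pi_j\Phi_u\Omega\Sigma X=\pi_{j+1}\Phi_u\Sigma X \]
be the class of $c_nf_n$. By Lemma \ref{lem:filtration}, it maps to zero in $\pi_*\Phi_uP_{n-1}(\Sigma X)$.

By the same lemma, $z_n$ has nonzero image in $\pi_*\Phi_uP_n(\Sigma X)$ provided that $H_nc_nf_n$ remains essential after precomposition with every iterate of $u$. Since $u$ is a $K(h)_*$-isomorphism, it is enough to show that the adjoint stable map $\beta_nf_n$ is nonzero on $K(h)_*$.

Compose $\beta_nf_n$ with $q\wedge\id\colon X^{\wedge n}\to C\wedge X^{\wedge(n-1)}$ and expand $\beta_n$ by Lemma \ref{lem:Magnus}. Every term with $\sigma(1)\neq1$ has $q\alpha\simeq*$ in its first smash factor, and so vanishes. What remains is
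\[ (q\wedge\id)\,\beta_nf_n=(q\wedge\id)\,f_n. \]
Up to suspension and reordering of the source, this is $(q\wedge\alpha^{\wedge(n-1)})\circ(\id_X\wedge e)$, and the suspension $\id_X\wedge e$ is surjective on $K(h)_*$ because $K(h)_*S^N$ has rank one. By the K\"unneth theorem, $q\wedge\alpha^{\wedge(n-1)}$ induces a tensor product of nonzero linear maps over the graded field $K(h)_*(S^0)$. Hence the composite is nonzero on $K(h)_*$, as required.
\end{proof}

It remains to choose $\alpha$ in the two cases of interest.

\begin{proof}[Proof of Corollary \ref{cor:wedges}]
For a wedge of two spheres, apply Theorem \ref{thm:main} to the inclusion $S^a\to S^a\vee S^b$, where $a,b\geq1$. Any larger wedge has a wedge of two spheres as a retract. A retract of an equivalence is an equivalence, so the larger wedge also has an infinite and divergent tower.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Moore}]
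Let $X=S^{\ell-1}/p^r$, and let $\alpha$ be the inclusion of the bottom cell. The degree $p^r$ map of a sphere is zero on $K(h)_*$, so there is a short exact sequence
\[ 0\to K(h)_*S^{\ell-1}\xrightarrow{\ \alpha_*\ }K(h)_*X\to K(h)_*S^\ell\to0. \]
Theorem \ref{thm:main} therefore applies to $\Sigma X=S^\ell/p^r$.
\end{proof}

\begin{remark}
The classes $z_n$ exist for every sufficiently large $n$. For each space covered by Theorem \ref{thm:main}, all but finitely many Goodwillie layers therefore have nonzero $v_h$-periodic homotopy groups.
\end{remark}

\end{document}
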